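# Sharp threshold and mixing time for products of conjugated Hamiltonian evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple way to randomize a quantum device is to evolve under one fixed Hamiltonian for random times, changing a global control between segments. Scholin, Matsoukas-Roubeas and Subramanian showed that such products converge to Haar measure on the accessible group when that group is closed, and left the required length open. We bound this length. If the group has dimension $n$, the product acquires a density at exactly $\lceil n/2\rceil$ steps. It is close to Haar measure in total variation after $n/\gamma$ steps, up to logarithms, where $\gamma$ is a second-moment spectral gap. For spin arrays with separated local fields and connected couplings, controlled only through a global drive phase, we prove an inverse-polynomial gap in every representation. On $N$ qubits, these arrays form unitary $k$-designs in $k\,\mathrm{poly}(N)$ steps and approximate Haar measure in $4^N\mathrm{poly}(N)$ steps. A Rydberg chain with uniform detuning and one vacancy is an example. For generic separated detunings and long evolution times, the mixing time of a large chain is exactly $4^N/2$.

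## I. Introduction

Randomized measurements, benchmarking and many learning protocols consume random unitaries. The efficient constructions with rigorous guarantees address qubits individually, whereas large analog simulators often offer only a few controls shared by all particles. It is therefore natural to ask how quickly such controls produce randomness.

Scholin, Matsoukas-Roubeas and Subramanian [1] studied a minimal model. Given Hermitian matrices $A$ and $B$, one multiplies independent factors
$$F(\phi,t)=e^{i\phi A}e^{itB}e^{-i\phi A},$$
with $\phi$ and $t\ge0$ uniform on bounded sets. Suppose that the generated group $G$ is closed and has dimension $n$. They proved that the product has a density from some length $L_0$ on, where
$$\lceil n/2\rceil\le L_0\le n+(n-r)^2$$
and $r$ is the dimension of the span of the conjugated Hamiltonians. They deduced exponential convergence to Haar measure. Their rate is asymptotic and involves all irreducible representations of $G$, so it certifies no particular length. They list lengths for specific hardware as an open problem.

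*Our result.* Let $L_{\rm mix}(\epsilon)$ be the least length at which the total variation distance to Haar measure is at most $\epsilon\in(0,1)$. Let $T$ be the longest allowed duration. We prove four statements.

1. **Exact threshold** (Theorem V.1). Under the hypotheses of [1], $L_0=\lceil n/2\rceil$.

2. **Finite-length mixing** (Theorem V.2). Under the same hypotheses,
$$\left\lceil\frac n2\right\rceil\le L_{\rm mix}(\epsilon)\lesssim \frac n\gamma\,\log(2n)\,\log\frac{2n(1+T\|B\|)}{\gamma}\,\log\frac2\epsilon .$$
Here $\gamma>0$ is the gap of one finite second-moment matrix.

3. **Long windows** (Theorem V.3). Suppose that $G$ is simple and that $B$ has sufficiently many rationally independent eigenvalues. For large $T$, the distance then falls from $1$ to nearly $0$ in the single step that reaches length $\lceil n/2\rceil$.

4. **Spin arrays** (Theorem V.4). For an explicit class of two-body Hamiltonians, the gap in every representation is at least $1/\mathrm{poly}(N)$. Consequently $L_{\rm mix}=4^N\mathrm{poly}(N)$, which is optimal up to the polynomial, and $k$-designs form in $k\,\mathrm{poly}(N)$ steps.

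*Examples.* The class in item 4 contains the Rydberg, trapped-ion and two-level transmon models of [1], provided the drive is uniform, the couplings are real and connected, and the local fields are separated. Interactions may be long-ranged and are never switched off. Disorder is not required: in an evenly spaced Rydberg chain with one vacancy, the van der Waals tails separate the local fields.

*Organization.* Section II reviews earlier work, and Section III outlines the arguments. Section IV contains definitions and preliminary lemmas. Section V proves the theorems. The appendices state the prior results we use, supply one technical proof and treat the examples.

*Notation.* We write $\|\cdot\|$ for the operator norm, $\overline{\rm tr}$ for the normalized trace, and $d_{\rm TV}(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$. The positive constants $c,K$, and those implicit in $\lesssim$ and $\asymp$, depend only on the ratio $T/T_0$ of Definition IV.1. They are absolute when durations are uniform on $[0,T)$.

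## II. Context and related work

*Circuits.* Local random circuits form designs in polynomial depth [2]. Their gap is independent of the design order [3] and is known exactly for the open brickwork chain [4]. Li [5] determined the optimal design depths. These results use independent local gates, and their exponents are far better than ours.

*Hamiltonian constructions.* Designs can be obtained from independently fluctuating local terms [6] or by stochastic driving of a controllable system [7]. Recent protocols use a few chaotic Hamiltonians and rely on statistical assumptions about spectra or eigenvectors [8, 9].

*Global control.* Hu et al. [10] characterized universality for globally driven chains and observed fast anticoncentration numerically. They describe the efficiency of convergence to Haar randomness under global control as open. We know of no earlier proof of polynomial-time design formation for a fixed, explicit spin Hamiltonian whose only control is a global phase.

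*Walks with singular steps.* For Kac's walk on ${\rm SO}(m)$, Oliveira [11] proved Wasserstein contraction. Pillai and Smith [12] combined contraction with local smoothing to prove total variation mixing in $O(m^2\log m)$ steps, and the preprints [13, 14] report quadratic bounds. We borrow this two-stage plan. In Kac's walk the generator of each step is isotropic and its angle ranges over a circle. Here the generators may span only three dimensions, and durations lie in an interval.

*Techniques.* Our rank argument is Krener's accessibility argument [15], applied in an enlarged group. Integration by parts in the random parameters goes back to Bismut [16], and gradient bounds with a small remainder appear in Hairer and Mattingly [17]. Lemma IV.4 is a version of the persistent-excitation and randomized Kaczmarz estimates [18, 19]. For spin arrays we use comparison of random walks [20], frequency-selective addressing as in magnetic resonance, and a Casimir identity used for Pauli rotations in [21].

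## III. Technical overview

**Question 1 (Threshold).** At what length does the product first have a density?

**Question 2 (Mixing).** How much longer does it take to approximate Haar measure?

**Question 3 (Efficiency).** Does a specified many-body Hamiltonian give designs in polynomial time?

*Results.* Theorem V.1 answers Question 1. Theorems V.2 and V.3 address Question 2, and Theorem V.4 answers Question 3.

### A. Proof overview: high-level

Changing one duration translates the endpoint of the walk along a conjugate of $iB$. The second-moment gap measures how quickly these directions become isotropic. Once many such directions have appeared, a translation of the endpoint can be imitated by a small change in the law of the durations. The endpoint distribution is then almost translation invariant, and hence almost Haar.

### B. Proof overview: detailed

A product of $L$ steps is an alternating product of $2L+1$ exponentials whose $A$-times sum to zero. We remove this constraint by adding one dimension to the group. Each new factor then raises the rank by one until the rank is full.

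For mixing we integrate by parts twice. In Lemma V.1, each duration absorbs a small part of the translation, using only information from the past. The cost is a martingale and is small, but a remainder survives. Lemma V.2 removes any translation exactly, outside a rare event, at polynomial cost. The remainder from the first stage is small enough to pay for the second. For long windows, each duration explores a whole torus, and the same argument runs faster.

For spin arrays, we take a vector that is almost invariant under the walk. We show in turn that it is almost invariant under global rotations, single-qubit gates and two-qubit gates. Every Pauli string then almost annihilates it, which is impossible in a nontrivial irreducible representation. This bounds the gap at low orders. A fourth-moment estimate extends the bound to all orders.

## IV. Preliminary results

**Definition IV.1 (Main objects).** Let $A$ and $B\neq0$ be $d\times d$ Hermitian matrices. Put
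$$a=iA,\qquad b=iB,\qquad C(\phi)={\rm Ad}_{e^{\phi a}}b .$$
As in [1], $\mathcal D_A$ is a nonempty finite union of bounded open intervals. The set $\mathcal D_B\subset[0,\infty)$ is a finite union of bounded intervals that contains $[0,T_0)$ for some $T_0>0$. Put $T=\sup\mathcal D_B$.

Sample $(\phi_j,t_j)$ independently and uniformly from $\mathcal D_A\times\mathcal D_B$, and set
$$F_j=e^{t_jC(\phi_j)},\qquad U_L=F_1\cdots F_L .$$
Let $\mu$ be the law of $F_1$. Let $G$ be the closed group generated by the possible steps, with Lie algebra $\mathfrak g$, dimension $n$ and Haar probability measure $\mu_G$. Let $\mathfrak h$ be the Lie algebra generated by $\{C(\phi):\phi\in\mathcal D_A\}$.

By [1], $G$ is compact and connected, and $\mathfrak h\subseteq\mathfrak g$. The closedness hypothesis of [1] is equivalent to $\mathfrak h=\mathfrak g$.

By analyticity, the span of the $C(\phi)$ over $\mathcal D_A$ equals their span over $\mathbb R$. This is the span of the ${\rm ad}_a^{\,j}b$, $j\ge0$. In particular, $[a,\mathfrak h]\subseteq\mathfrak h$.

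**Lemma IV.1 (Adapted metric).** *Assume $\mathfrak h=\mathfrak g$. Each $C(\phi)$ is conjugate to $b$ in $G$, and the center of $\mathfrak g$ has dimension at most one. There is an invariant inner product on $\mathfrak g$ such that*
$$|b|^2=n,\qquad \int_G\langle{\rm Ad}_gb,v\rangle^2\,d\mu_G(g)=|v|^2\quad(v\in\mathfrak g).\tag{1}$$

*Proof.* Let $a'$ be the Hilbert–Schmidt projection of $a$ onto $\mathfrak g$. For $X,X'\in\mathfrak g$ we have $[a-a',X]\in\mathfrak g$ and
$$\langle[a-a',X],X'\rangle_{\rm HS}=\langle a-a',[X,X']\rangle_{\rm HS}=0 .$$
Thus $a-a'$ commutes with $\mathfrak g$, and $C(\phi)={\rm Ad}_{e^{\phi a'}}b$.

Decompose $\mathfrak g$ into its center $\mathfrak z$ and simple ideals $\mathfrak g_i$ of dimensions $n_i$. Write $b=b_0+\sum_ib_i$ accordingly. Conjugates of $b$ generate $\mathfrak g$, so $\mathfrak z=\mathbb Rb_0$ and $b_i\ne0$ for $i\ge1$.

Let $|X|_{\rm K}^2=-{\rm Tr}({\rm ad}_X^2)$ and $\beta_i=|b_i|_{\rm K}^2/n_i$. Declare the summands orthogonal. Put $|X|^2=|X|_{\rm K}^2/\beta_i$ on $\mathfrak g_i$, and $|b_0|=1$ if $b_0\ne0$. Schur orthogonality gives (1). ∎

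**Definition IV.2 (Gaps).** For a unitary representation $R$ of $G$, put
$$M_R=\int R\,d\mu,\qquad \Delta_R=1-\|M_R\|^2,\qquad X_R=-i\,dR(X)\quad(X\in\mathfrak g).$$
Assume $\mathfrak h=\mathfrak g$. We use three infima of $\Delta_R$ over nontrivial irreducible $R$:

- $\gamma$ is taken over the constituents of ${\rm Ad}$ and ${\rm Ad}^{\otimes2}$. If $\mathfrak z\ne0$, we also include a character $\chi$ with kernel $[G,G]$.
- $\gamma_4$, used only for simple $\mathfrak g$, is taken over the constituents of ${\rm Ad}^{\otimes j}$ with $j\le4$.
- $\Delta$ is taken over all nontrivial irreducible $R$.

For semisimple $G$, the representations defining $\gamma$ all occur in $U^{\otimes2}\otimes\bar U^{\otimes2}$. Any singular-value gap for the usual second-moment operator is therefore a lower bound on $\gamma$.

**Lemma IV.2 (Energy of a vector).** *For a unit vector $v$ in a unitary representation $R$, let $\mathcal E(v)=1-\|M_Rv\|^2$. Then*
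$$\mathbb E_\phi\big\langle v,\min\{1,T^2C(\phi)_R^2\}\,v\big\rangle\lesssim\mathcal E(v)\le T^2\,\mathbb E_\phi\|C(\phi)_Rv\|^2 .\tag{2}$$
*Moreover, $\Delta_R>0$ for every nontrivial irreducible $R$. Hence $\gamma>0$.*

*Proof.* The number $\mathcal E(v)$ is the variance of $R(F_1)v$. It is at most $\mathbb E\|R(F_1)v-v\|^2$, which gives the upper bound.

Let $\varphi(y)=\mathbb Ee^{it_1y}$. Jensen's inequality gives $\|M_Rv\|^2\le\mathbb E_\phi\|\varphi(C(\phi)_R)v\|^2$. The law of $t_1$ contains the uniform law on $[0,T_0)$ with weight at least $T_0/T$. Therefore
$$1-|\varphi(y)|\ge\frac{T_0}T\left(1-\left|\frac{\sin(T_0y/2)}{T_0y/2}\right|\right)\gtrsim\min\{1,T^2y^2\},$$
which gives the lower bound. If $\mathcal E(v)=0$, then every $C(\phi)_R$ annihilates $v$, so $G$ fixes $v$. ∎

Define
$$\tau=\lceil2\gamma^{-1}\log(2n)\rceil,\qquad Y_j={\rm Ad}_{U_{j-1}}C(\phi_j).$$
Thus $\partial_{t_j}U_L=Y_jU_L$. Let $\mathcal F_i$ be the $\sigma$-algebra generated by the first $i$ parameter pairs.

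**Lemma IV.3 (Isotropy and diameter).** *Assume $\mathfrak h=\mathfrak g$. For $j>i+\tau$ and $v\in\mathfrak g$,*
$$\mathbb E[\langle Y_j,v\rangle^2\mid\mathcal F_i]\ge|v|^2/2 .$$
*Every element of $G$ equals $e^X$ for some $X$ with $|X|\le\mathsf D:=2\pi T\sqrt{n/\gamma}$.*

*Proof.* By invariance of the metric we may take $i=0$. The tensor $C(\phi)^{\otimes2}$ has norm $n$, and by (1) its invariant part is the identity. After at least $\tau$ steps, the mean of its remaining part has norm at most $n(1-\gamma)^{\tau/2}\le1/2$. This proves the first claim.

Average the upper bound in (2) over an orthonormal basis of $\mathfrak g_i$. This gives
$$\gamma\le T^2\beta_i .\tag{3}$$
By Appendix A(i), every element of the subgroup with Lie algebra $\mathfrak g_i$ is $e^{X_i}$ with $|X_i|^2\le4\pi^2n_iT^2/\gamma$.

If $b_0\ne0$, write $\chi(e^{sb_0})=e^{i\omega s}$. Then (2) gives $\gamma\le T^2\omega^2$. Every coset of $[G,G]$ contains some $e^{sb_0}$ with $|s|\le\pi/|\omega|$. Adding these commuting, orthogonal logarithms proves the second claim. ∎

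**Lemma IV.4 (Damped projections).** *Let $P_j$ be orthogonal projections and $w_j\in[0,1]$ weights, both adapted to a filtration $(\mathcal F_j)$. Suppose that $\mathbb E[w_jP_j\mid\mathcal F_i]\ge pI$ whenever $j>i+\tau$. For $0<\alpha\le1/(2\tau)$, put*
$$\Pi_0=I,\qquad \Pi_j=(I-\alpha w_jP_j)\Pi_{j-1}.$$
*If $2\tau$ divides $L$, then*
$$\sum_{j\le L}\alpha w_j|P_j\Pi_{j-1}v|^2\le|v|^2,\qquad \mathbb E|\Pi_Lv|^2\le e^{-\alpha pL/8}|v|^2 .\tag{4}$$

*Proof.* Put $v_j=\Pi_jv$. Then $|v_{j-1}|^2-|v_j|^2\ge\alpha w_j|P_jv_{j-1}|^2$. Summing gives the first inequality.

Let $\sigma=\sum_{j\le2\tau}\alpha w_j|P_jv_{j-1}|^2$, so that $\sigma\le|v|^2-|v_{2\tau}|^2$. Since $\sum_{j\le2\tau}\alpha w_j\le1$, Cauchy–Schwarz gives $|v_j-v|^2\le\sigma$ for $j\le2\tau$. Hence
$$\sum_{j\le2\tau}\alpha w_j|P_jv|^2\le2\sigma+2\sum_{j\le2\tau}\alpha w_j|v_{j-1}-v|^2\le4\sigma .$$
The last $\tau$ terms on the left have total mean at least $\alpha\tau p|v|^2$. Thus $\mathbb E|v_{2\tau}|^2\le(1-\alpha\tau p/4)|v|^2$. Condition on the past and repeat this for each block of $2\tau$ steps. ∎

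## V. Main results

We begin with Question 1.

**Theorem V.1 (Exact threshold).** *The map $(\phi_j,t_j)_{j\le L}\mapsto U_L$ has rank at most $\min\{2L,\dim\mathfrak h\}$, with equality almost everywhere. If $\mathfrak h=\mathfrak g$ and $L\ge\lceil n/2\rceil$, then $\mu^{*L}\ll\mu_G$. In all other cases, $\mu^{*L}$ and $\mu_G$ are mutually singular.*

*Proof.* Consider the $(d+1)\times(d+1)$ matrices $\hat a=a\oplus1$ and $\hat b=b\oplus0$. They generate the Lie algebra $(\mathfrak h\oplus0)+\mathbb R\hat a$, whose dimension is $m=\dim\mathfrak h+1$. Let
$$\Phi_k(s_1,\dots,s_k)=e^{s_1\hat a}e^{s_2\hat b}e^{s_3\hat a}\cdots,$$
and let $\rho_k$ be its maximal rank on $\mathbb R^k$. Then $\rho_1=1$ and $\rho_k\le\rho_{k+1}\le\min\{k+1,m\}$.

Suppose that $\rho_{k+1}=\rho_k$. By the constant rank theorem, $\Phi_k$ maps a neighborhood of a point of maximal rank onto a submanifold $\mathcal M$ of dimension $\rho_k$.

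The left-invariant field of the $k$th generator is tangent to $\mathcal M$, because it equals $\partial_{s_k}\Phi_k$. The field of the other generator is also tangent, since otherwise $\Phi_{k+1}$ would have larger rank at some point $(s,0)$. All their iterated brackets are then tangent to $\mathcal M$, so $\rho_k=m$. We conclude that $\rho_k=\min\{k,m\}$.

Now make the invertible substitution
$$s_1=\phi_1,\qquad s_{2j}=t_j,\qquad s_{2j+1}=\phi_{j+1}-\phi_j\ \ (j<L),\qquad s_{2L+1}=s-\phi_L .$$
It gives $\Phi_{2L+1}=(U_L\oplus1)e^{s\hat a}$. The last diagonal entry is $e^s$, so the rank of $\Phi_{2L+1}$ exceeds that of $U_L$ by exactly one. The maximal rank of $U_L$ is therefore $\min\{2L,\dim\mathfrak h\}$. Its Jacobian minors are analytic on $\mathbb R^{2L}$, so this rank is attained almost everywhere.

If this rank is $n$, the map is a submersion almost everywhere, and preimages of null sets are null. Otherwise its image is Haar-null by Sard's theorem. ∎

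We turn to Question 2 and assume $\mathfrak h=\mathfrak g$. For smooth $f:G\to\mathbb R$, define
$$\mathsf Q_Lf(g)=\mathbb Ef(gU_L),\qquad \nabla_vf(g)=\tfrac d{ds}f(ge^{sv})\big|_{s=0},\qquad \|\nabla f\|_\infty=\sup_{g,\,|v|=1}|\nabla_vf(g)| .$$
Let $w(t)=\sin^2(\pi t/T_0)$ on $[0,T_0]$, and let $w=0$ elsewhere. We apply Lemma IV.4 with $w_j=w(t_j)$ and with $P_j$ the projection onto $\mathbb RY_j$. Since $|Y_j|^2=n$, Lemma IV.3 permits
$$p=\mathbb Ew(t_1)/(2n)\asymp1/n .$$
In the next two lemmas, $\alpha\le1/(2\tau)$ and $2\tau$ divides $L$.

Fix $g$ and define the random linear functional $\ell(v)=\frac d{ds}f(ge^{sv}U_L)|_{s=0}$. Its norm is at most $\|\nabla f\|_\infty$, and $\partial_{t_j}f(gU_L)=\ell(Y_j)$. Let $u_j$ be $C^1$ functions of the parameters that vanish when $t_j\notin(0,T_0)$. Integration by parts has no boundary terms and gives
$$\mathbb E\,\ell\Big(\sum_ju_jY_j\Big)=-\mathbb E\Big[f(gU_L)\sum_j\partial_{t_j}u_j\Big].\tag{5}$$
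We use the coefficients
$$u_j[v]=\frac\alpha n\,w(t_j)\langle Y_j,\Pi_{j-1}v\rangle,\qquad\text{which satisfy}\qquad\sum_{j\le L}u_j[v]\,Y_j=v-\Pi_Lv .\tag{6}$$

**Lemma V.1 (Gradient contraction).**
$$\|\nabla\mathsf Q_Lf\|_\infty\le\frac\pi{T_0}\sqrt{\frac\alpha n}\,\|f\|_\infty+e^{-\alpha pL/16}\|\nabla f\|_\infty .$$

*Proof.* Neither $Y_j$ nor $\Pi_{j-1}$ depends on $t_j$. By (5) and (6),
$$\nabla_v\mathsf Q_Lf(g)=\mathbb E\,\ell(\Pi_Lv)-\mathbb E[f(gU_L)S],\qquad S=\frac\alpha n\sum_jw'(t_j)\langle Y_j,\Pi_{j-1}v\rangle .$$
Since $\mathbb Ew'(t_j)=0$, the terms of $S$ are martingale differences. Also $\mathbb Ew'(t_j)^2=(\pi/T_0)^2\,\mathbb Ew(t_j)$. Therefore
$$\mathbb ES^2=\frac{\pi^2\alpha}{nT_0^2}\,\mathbb E\sum_j\alpha w_j|P_j\Pi_{j-1}v|^2 .$$
The claim follows from the two bounds in (4) and Cauchy–Schwarz. ∎

**Lemma V.2 (Smoothing).** *Put $\kappa=4L\|B\|+\pi/T_0$. If $\|f\|_\infty\le1$, there is a smooth function $\tilde f$ with*
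$$\|\tilde f\|_\infty\le1,\qquad\|\mathsf Q_Lf-\tilde f\|_\infty\le8ne^{-\alpha pL/8},\qquad\|\nabla\tilde f\|_\infty\lesssim Ln\kappa .$$

*Proof.* Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/8]$ and $0$ on $[1/4,\infty)$. Put
$$\zeta=\psi(\|\Pi_L\|_{\rm HS}^2),\qquad\tilde f(g)=\mathbb E[\zeta f(gU_L)] .$$
The first bound is immediate. The second follows from (4), summed over an orthonormal basis, and Markov's inequality.

On the support of $\zeta$ we have $\|\Pi_L\|\le1/2$. Hence $z=\zeta(I-\Pi_L)^{-1}v$, extended by zero, is a $C^1$ function of the parameters with $|z|\le2|v|$. By (6), $\sum_ju_j[z]Y_j=\zeta v$. Equation (5) now gives
$$\nabla_v\tilde f(g)=-\mathbb E\Big[f(gU_L)\sum_j\partial_{t_j}\big(u_j[z]\big)\Big].$$

For $i<j$ we have $\partial_{t_i}P_j=[{\rm ad}_{Y_i},P_j]$, and for $i\ge j$ this derivative vanishes. The map ${\rm ad}_{Y_i}$ is skew-adjoint with spectral radius at most $2\|B\|$. Since $|w'|\le\pi/T_0$, it follows that $\|\partial_{t_i}\Pi_L\|\le\kappa$.

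Consequently $|\partial_{t_i}\zeta|\lesssim n\kappa$ and $|\partial_{t_i}z|\lesssim n\kappa|v|$. Each of the $L$ terms in the last sum is therefore $\lesssim n\kappa|v|$. ∎

**Theorem V.2 (Finite-length convergence to Haar measure).** *Assume $\mathfrak h=\mathfrak g$, and put $\Gamma=2n(1+T\|B\|)/\gamma$. For $0<\epsilon<1$ and*
$$L\ge K\,\frac n\gamma\,\log(2n)\,\log\Gamma\,\log\frac2\epsilon,$$
*we have $\mu^{*L}\ge(1-\epsilon)\mu_G$. In particular, $d_{\rm TV}(\mu^{*L},\mu_G)\le\epsilon$.*

*Proof.* Take $\alpha=\tau^{-1}\big(T_0/(16\pi^2T)\big)^2$. Since $\tau\gamma\ge1$, we have $\mathsf D\,(\pi/T_0)\sqrt{\alpha/n}\le1/8$.

Let $2\tau$ divide $L_1$, and let $\|f\|_\infty\le1$. With $\tilde f$ from Lemma V.2, write
$$\mathsf Q_{2L_1}f=\mathsf Q_{L_1}\tilde f+\mathsf Q_{L_1}(\mathsf Q_{L_1}f-\tilde f).$$
Note that $\mathsf DL_1n\kappa\lesssim L_1^2\Gamma^2$. Lemmas IV.3, V.1 and V.2 then give
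$$\sup\mathsf Q_{2L_1}f-\inf\mathsf Q_{2L_1}f\le\tfrac18+KL_1^2\Gamma^2e^{-\alpha pL_1/16}+16ne^{-\alpha pL_1/8}.\tag{7}$$
Here $\alpha p\asymp1/(n\tau)$, $n\tau\lesssim\Gamma^2$ and $\Gamma\ge2$. We can therefore choose $L_1\asymp n\tau\log\Gamma$ so that the right side is at most $1/4$.

The Haar mean of $\mathsf Q_{2L_1}f$ equals that of $f$. Thus the signed measure $\mu^{*2L_1}-\mu_G$ has total variation norm at most $1/4$. Its $k$th convolution power is $\mu^{*2kL_1}-\mu_G$, whose norm is at most $4^{-k}$.

Choose $k\asymp\log(2/\epsilon)$ so that $d_{\rm TV}(\mu^{*2kL_1},\mu_G)\le\epsilon/2$. Then $\mu^{*2kL_1}\ge\rho\,\mu_G$ for some function $0\le\rho\le1$ with integral at least $1-\epsilon/2$. For every $g\in G$,
$$(\rho*\rho)(g)\ge\int\big(\rho(x)+\rho(x^{-1}g)-1\big)\,d\mu_G(x)\ge1-\epsilon .$$
This proves the minorization at length $4kL_1$. Further convolution preserves it. ∎

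The theorem supplies the Doeblin constant that [1] leaves open. It also removes the fiber-volume hypotheses from the exact sampling theorem of [1], at the cost of a longer product.

**Corollary V.1 (Exact Haar sampling).** *For $L$ as in Theorem V.2, let $\rho_L$ be the density of $\mu^{*L}$. Accept $U_L$ with probability $(1-\epsilon)/\rho_L(U_L)$. Acceptance then has probability $1-\epsilon$, and the accepted unitary has law $\mu_G$.*

*Proof.* The measure $\mu^{*L}$ is not singular, so it has a density by Theorem V.1. This density is at least $1-\epsilon$ almost everywhere. The accepted part of the law is $(1-\epsilon)\mu_G$. ∎

The lower bound $\lceil n/2\rceil$ can itself be the mixing time. Let $\mathbb T_B$ be the closure of $\{e^{tb}:t\in\mathbb R\}$. It is a torus, and its dimension $r_B$ is the dimension over $\mathbb Q$ of the span of the eigenvalues of $B$.

Let $\mu_\infty$ be the law of $e^{\phi a}se^{-\phi a}$, with $\phi$ uniform on $\mathcal D_A$ and $s$ uniform on $\mathbb T_B$. If $\mathcal D_B=[0,T)$, the Kronecker–Weyl theorem gives $\mu\to\mu_\infty$ weakly as $T\to\infty$. Hence $\gamma$ converges to the corresponding gap $\gamma_\infty$ of $\mu_\infty$.

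**Theorem V.3 (One-step transition for long windows).** *Assume that $\mathfrak h=\mathfrak g$ is simple and that $\mathcal D_B=[0,T)$. Then $d_{\rm TV}(\mu^{*L},\mu_G)=1$ for $L<\lceil n/2\rceil$, whereas*
$$\limsup_{T\to\infty}d_{\rm TV}\big(\mu^{*\lceil n/2\rceil},\mu_G\big)\le Kn^5\exp\!\Big(-\frac{c\,r_B\gamma_\infty}{\log n}\Big).$$

*Proof.* The first assertion follows from Theorem V.1. Put $L=\lceil n/2\rceil$.

*Step 1: $\mu^{*L}\to\mu_\infty^{*L}$ in total variation.* For $s\in\mathbb T_B^L$, define
$$\Psi_s(\phi,u)=\prod_{j}e^{\phi_ja}s_je^{u_jb}e^{-\phi_ja}.$$
Let $\lambda_s$ be its law when the $\phi_j\in\mathcal D_A$ and $u_j\in(0,1)$ are independent and uniform. At $s=I$ this map has a submersion point by Theorem V.1. By analyticity, for almost every $s$ it is a submersion almost everywhere.

At each such $s$, the map $s'\mapsto\lambda_{s'}$ is continuous in total variation. To see this, use a partition of unity to write all but an arbitrarily small part of the input density as a finite sum of smooth functions, each supported near a submersion point. By the implicit function theorem, the image of each summand has a density that varies continuously with $s'$ near $s$.

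The law of $s^{(T)}=(e^{t_jb})_{j\le L}$ converges weakly to the uniform law on $\mathbb T_B^L$. Along any sequence $T\to\infty$, Skorokhod's theorem gives a coupling in which $s^{(T)}\to s$ almost surely, with $s$ uniform. Dominated convergence then shows that $\mathbb E\lambda_{s^{(T)}}\to\mathbb E\lambda_s=\mu_\infty^{*L}$ in total variation.

Finally, $\mathbb E\lambda_{s^{(T)}}$ is the law of the walk with durations $t_j+u_j$. Its distance from $\mu^{*L}$ is at most $L/T$.

*Step 2: mixing of the limiting walk.* We may assume $\gamma_\infty>0$. Define $\tau$ using $\gamma_\infty$, and use the Killing norm, for which $G$ has diameter at most $2\pi\sqrt n$. Let $\mathfrak t={\rm Lie}(\mathbb T_B)$ and $O_j={\rm Ad}_{U_{j-1}e^{\phi_ja}}$. Moving $s_j$ along $\xi\in\mathfrak t$ translates the endpoint on the left along $O_j\xi$.

Let $P_j$ now be the projection onto $O_j\mathfrak t$. It has Hilbert–Schmidt norm $\sqrt{r_B}$ and invariant part $(r_B/n)I$. The proof of Lemma IV.3 shows that Lemma IV.4 applies with
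$$w_j=1,\qquad p=r_B/(2n),\qquad\alpha=1/(2\tau).$$

Identity (5) holds on the tori, with $\partial_{t_j}u_j$ replaced by the divergence in $s_j$. In place of (6), take $u_j[v]=\alpha O_j^{-1}P_j\Pi_{j-1}v\in\mathfrak t$. This field does not depend on $s_j$. Hence $S=0$, and Lemma V.1 holds without its first term.

In Lemma V.2, the derivative of $\Pi_{L_1}$ along a unit vector of $\mathfrak t$ has norm at most $2L_1$. The divergence has $r_BL_1\le nL_1$ terms, so $\|\nabla\tilde f\|_\infty\lesssim L_1^2n^2$. The analogue of (7) is
$$d_{\rm TV}(\mu_\infty^{*2L_1},\mu_G)\lesssim L_1^2n^{5/2}\exp\!\Big(-\frac{c\,r_BL_1}{n\tau}\Big).$$
If $2\tau\le n/4$, choose a multiple $L_1$ of $2\tau$ in $[n/8,n/4]$. The distance is nonincreasing in the length, so the claim follows. If $2\tau>n/4$, then $r_B\gamma_\infty/\log n\lesssim1$ and the claim is trivial. ∎

We now answer Question 3. On $N\ge2$ qubits, let $(\sigma^x,\sigma^y,\sigma^z)=(X,Y,Z)$ be the Pauli matrices, and take
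$$A=-\frac12\sum_iZ_i,\qquad B=\sum_ih_iZ_i+\Omega\sum_iX_i+\sum_{i<j}\sum_{\nu\in\{x,y,z\}}J^\nu_{ij}\sigma_i^\nu\sigma_j^\nu .\tag{8}$$
Choose units in which $|h_i|\le1$, $0<\Omega\le1$ and $\sum_{j\ne i}\sum_\nu|J_{ij}^\nu|\le1$ for every $i$. Then $\|B\|\le5N/2$.

**Theorem V.4 (Polynomial gap under global phase control).** *Suppose that $|h_i-h_j|\ge\delta>0$ for $i\ne j$. Suppose also that the pairs with $\max_\nu|J_{ij}^\nu|\ge J>0$ form a connected graph on the $N$ qubits. Let $\mathcal D_A=(0,2\pi)$ and $\mathcal D_B=[0,T)$, with $T\ge1/N$. Then $\mathfrak h=\mathfrak g=\mathfrak{su}(2^N)$ and*
$$\gamma\ge\gamma_4\gtrsim\frac{(J\Omega\delta)^2}{N^{10}},\qquad\Delta\gtrsim\frac{(J\Omega\delta)^2}{N^{11}} .$$

*Proof.* Put $d=2^N$. Let $R$ be a nontrivial irreducible representation of ${\rm SU}(d)$ that occurs in ${\rm Ad}^{\otimes j}$ for some $j\le4$. Fix a unit vector $v$ and write $\mathcal E=\mathcal E(v)$. Extend $dR$ complex-linearly, and define
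$$q(O)=\|dR(O)v\|,\qquad{\rm dis}(g)=\|R(g)v-v\| .$$
The function $q$ is a seminorm. The function ${\rm dis}$ is subadditive and is unchanged by inversion and by global phases. Since $\|dR(O)\|\le8\|O\|$,
$$q(gOg^{-1})\le q(O)+8\|O\|\,{\rm dis}(g),\qquad{\rm dis}(e^{isO})\le|s|\,q(O)\ \text{ for Hermitian }O.\tag{9}$$

*Step 1: global fields.* We have $\|C(\phi)_R\|\le20N$ and $T\ge1/N$. Thus (2) gives $\mathbb E_\phi\,q(C(\phi))^2\lesssim N^2\mathcal E$.

The matrix $-iC(\phi)$ is a trigonometric polynomial of degree at most two. Its two-body terms have frequencies $0$ and $\pm2$. Its first harmonic is $\Omega(\cos\phi\,S^x+\sin\phi\,S^y)$, where $S^\nu=\sum_i\sigma_i^\nu$. Taking Fourier coefficients yields
$$q(B),\quad\Omega\,q(S^x),\quad\Omega\,q(S^y)\ \lesssim\ N\sqrt{\mathcal E}.$$

*Step 2: the longitudinal field.* Let $H_z=\sum_ih_iZ_i$. Conjugation by $e^{i\pi S^x/2}$ sends $B$ to $B-2H_z$. By (9), $q(H_z)\lesssim N^2\sqrt{\mathcal E}/\Omega$.

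*Step 3: single qubits.* Let $\vartheta(s)$ be the probability density proportional to $(\sin(s/4)/s)^4$. It has a finite first moment, and its Fourier transform is supported in $[-1,1]$.

Conjugation by $e^{isH_z}$ multiplies $X_j\pm iY_j$ by $e^{\pm2ih_js}$. Since the fields are $\delta$-separated,
$$X_j\pm iY_j=\int\vartheta(s)\,e^{\mp2ih_js/\delta}\;e^{isH_z/\delta}(S^x\pm iS^y)e^{-isH_z/\delta}\,ds .$$
Using (9) and $\delta\le2$, we obtain
$$q(X_j),\ q(Y_j)\lesssim\eta:=\frac{N^3\sqrt{\mathcal E}}{\Omega\delta}.$$
By Euler angles, ${\rm dis}(g)\lesssim\eta$ for every single-qubit gate $g$.

*Step 4: edges.* Suppose that $|J_{ij}^\nu|\ge J$. Let $Q$ range over the sixteen Pauli strings on $\{i,j\}$. Then
$$J_{ij}^\nu\sigma_i^\nu\sigma_j^\nu=\frac1{16}\sum_Q\pm\,QBQ,$$
with sign $+$ exactly when $Q$ commutes with $\sigma_i^\nu\sigma_j^\nu$. Hence $q(\sigma_i^\nu\sigma_j^\nu)\lesssim N\eta/J$. By Appendix A(ii), every two-qubit gate $g$ on this edge satisfies ${\rm dis}(g)\lesssim N\eta/J$.

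*Step 5: all Pauli strings.* Fix a spanning tree rooted at qubit $1$, and a Pauli string $P\ne I$. Remove the non-root leaves one at a time. If the current string is nontrivial on the pair formed by the leaf and its parent, a gate on that edge conjugates this two-qubit factor to $X$ on the parent and $I$ on the leaf.

After at most $N-1$ gates the string is $X_1$. By (9),
$$q(P)\lesssim\frac{N^2\eta}J=\frac{N^5\sqrt{\mathcal E}}{J\Omega\delta}.$$

Steps 1–5 use only linear combinations and conjugation by exponentials of operators already obtained. They therefore also show that $iP\in\mathfrak h$ for every $P\ne I$. Thus $\mathfrak h=\mathfrak g=\mathfrak{su}(d)$.

*Step 6: the gaps.* The matrices $iP$ form an orthogonal basis of $\mathfrak{su}(d)$ with $|iP|_{\rm K}^2=2d^2$. By Appendix A(i),
$$\sum_{P\ne I}q(P)^2=2d^2c_R\ge d^2/2 .$$
Some $P$ therefore has $q(P)^2\ge1/2$. Hence $\mathcal E\gtrsim(J\Omega\delta)^2N^{-10}$, which bounds $\gamma_4$.

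For $\Delta$ we apply Proposition B.1. The eigenvalues of ${\rm ad}_B$ are differences of eigenvalues of the traceless matrix $B$. Together with Appendix A(iii), this bounds the kurtosis in that proposition:
$${\rm kurt}(b)\le\frac12\left(\frac{\overline{\rm tr}B^4}{(\overline{\rm tr}B^2)^2}+3\right)\le42 .$$
Thus $\Delta\gtrsim\gamma_4/N$. ∎

**Corollary V.2 (Unitary designs and full mixing).** *Under the hypotheses of Theorem V.4, for every $k\ge1$, the law of $U_L$ is a unitary $k$-design with relative error $\epsilon$ once*
$$L\ge K\,\frac{N^{11}}{(J\Omega\delta)^2}\Big(kN+\log\frac1\epsilon\Big).$$
*If $1/J$, $1/\Omega$, $1/\delta$ and $T$ are at most polynomial in $N$, then*
$$4^N/2\le L_{\rm mix}(\epsilon)\le4^N\,{\rm poly}(N)\log(2/\epsilon).$$

*Proof.* The $k$th moment operator of $\mu^{*L}$ differs from its Haar value by at most $e^{-\Delta L/2}$ in norm. Appendix A(iv) gives the first claim. The second follows from Theorems V.1, V.2 and V.4, with $n=4^N-1$. ∎

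The physical evolution time is at most $LT$. With $T=1$, the same bounds therefore apply to the duration of the experiment.

## VI. Discussion

Parameter counting is the only obstruction to the existence of a density when the generated group is closed. Whenever $1/\gamma$ and $\log(1+T\|B\|)$ are polylogarithmic in $n$, it also determines the mixing time up to a polylogarithmic factor. Theorem V.4 establishes such a gap for explicit many-body Hamiltonians, under conditions that can be read from their coefficients.

Three limitations remain. First, the exponents in Theorem V.4 are far too large to guide an experiment, and we have not optimized them. Second, Corollary V.1 requires evaluating a density, so it is not an efficient algorithm. Third, Theorem V.3 gives no bound on the window length it needs. We do not know whether the mixing time of these arrays is $(1+o(1))\,4^N/2$ already for windows of constant length.

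## Appendix A: Necessary prior results

**(i) Curvature bounds** [22]. Consider a compact connected group with simple Lie algebra of dimension $m$. In the Killing metric its Ricci curvature is $1/4$. By the Bonnet–Myers theorem, every element is $e^X$ with $|X|_{\rm K}\le2\pi\sqrt m$.

Let $(e_l)$ be a Killing-orthonormal basis and $R$ a nontrivial irreducible representation. The Casimir operator $\sum_l(e_l)_R^2$ is a scalar $c_R$, and Lichnerowicz's eigenvalue bound gives $c_R\ge1/4$. By invariance, $\overline{\rm tr}X_R^2=c_R|X|_{\rm K}^2/m$.

**(ii) Two-qubit gates** [23]. Up to a phase, every two-qubit unitary has the form
$$g\,e^{is_1X\otimes X}e^{is_2Y\otimes Y}e^{is_3Z\otimes Z}g',$$
where $|s_i|\le\pi$ and $g,g'$ are products of single-qubit gates. The three generators are conjugate to one another under single-qubit gates.

**(iii) Hypercontractivity** [24]. If a Hermitian matrix $B$ is a linear combination of Pauli strings of weight at most two, then $\overline{\rm tr}B^4\le81(\overline{\rm tr}B^2)^2$.

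**(iv) From moments to designs** [2, Lemma 4]. Suppose that $\mathbb E[U^{\otimes k}\otimes\bar U^{\otimes k}]$ is within $\epsilon d^{-2k}$ of its Haar value in operator norm. Then the law of $U$ is a $k$-design with relative error $\epsilon$. This means that its $k$-fold twirling channel lies between $1-\epsilon$ and $1+\epsilon$ times the Haar twirl in the completely positive order.

## Appendix B: Supplemental proof

Assume that $\mathfrak h=\mathfrak g$ is simple. Choose a Killing-orthonormal basis $(e_l)$ with $-{\rm ad}_b^2\,e_l=\omega_l^2e_l$, and define
$${\rm kurt}(b)=\frac{n\sum_l\omega_l^4}{(\sum_l\omega_l^2)^2}\ge1 .$$

**Proposition B.1 (From low orders to all orders).** $\ \Delta\gtrsim\dfrac{\gamma_4}{{\rm kurt}(b)\log n}$.

*Proof.* Fix a nontrivial irreducible $R$, and put $m_j=\overline{\rm tr}\,b_R^j$. Then $m_2=c_R\sum_l\omega_l^2/n$. By (3) and Appendix A(i),
$$T^2m_2\ge\gamma_4/4 .\tag{10}$$

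*Step 1: $m_4\lesssim{\rm kurt}(b)\,m_2^2$.* Let $G$ act by conjugation on the operators on the space of $R$. The invariants are the scalars, and on their complement the Casimir operator is at least $1/4$. Apply this to $b_R^2$, using the normalized Hilbert–Schmidt norm $\|\cdot\|_2$. The Leibniz rule gives
$$\tfrac14(m_4-m_2^2)\le\sum_l\big\|[(e_l)_R,b_R^2]\big\|_2^2\le4\,\overline{\rm tr}(b_R^2V),$$
where
$$V=\sum_l[e_l,b]_R^2=\sum_l\omega_l^2(e_l)_R^2 .$$
The numbers $\overline{\rm tr}\big((e_l)_R^2(e_{l'})_R^2\big)$ are nonnegative and symmetric in $l,l'$. Using $2\omega_l^2\omega_{l'}^2\le\omega_l^4+\omega_{l'}^4$, we find
$$\overline{\rm tr}V^2\le c_R\sum_l\omega_l^4\,\overline{\rm tr}(e_l)_R^2={\rm kurt}(b)\,m_2^2 .$$
Cauchy–Schwarz now gives $m_4\le m_2^2+16m_2\sqrt{{\rm kurt}(b)\,m_4}$. Hence $m_4\le289\,{\rm kurt}(b)\,m_2^2$.

*Step 2: a random conjugate of the generator.* Put $m=\lceil\gamma_4^{-1}\log(4n^2)\rceil$. Let $W$ be a product of $m$ independent copies of $F_1^{-1}F_2$. Its law is invariant under inversion, and $\mathbb ER(W)=(M_R^\dagger M_R)^m$. For a unit vector $v$, the inequality $1-x^m\le m(1-x)$ on $[0,1]$ gives
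$$\mathbb E\|R(W)v-v\|^2\le2m\,\mathcal E(v).\tag{11}$$

Let $Y={\rm Ad}_{W^{-1}}C(\phi)$, with $\phi$ independent of $W$, and use the metric (1). For $j=2,4$, the tensor $\mathbb EY^{\otimes j}$ differs from $\int({\rm Ad}_gb)^{\otimes j}d\mu_G$ by at most $(1-\gamma_4)^mn^{j/2}\le1/4$.

For an orthonormal basis $(E_l)$ in this metric, (1) gives $\sum_l(E_l)_R^2=m_2I$. By Cauchy–Schwarz, every tensor $\Theta\in\mathfrak g^{\otimes j}$ satisfies
$$\Big\|\sum\Theta_{l_1\dots l_j}(E_{l_1})_R\cdots(E_{l_j})_R\Big\|\le|\Theta|\,m_2^{j/2}.$$
By Schur's lemma, the Haar mean of $({\rm Ad}_gb)_R^j$ is $m_jI$. Therefore
$$\mathbb EY_R^2\ge\tfrac34m_2I,\qquad\mathbb EY_R^4\le(m_4+\tfrac14m_2^2)I .$$

*Step 3: anticoncentration.* Sample $Y$, and let $y$ be the outcome of measuring $Y_R$ in the state $v$. Steps 1 and 2 and the Paley–Zygmund inequality give
$$\mathbb P(y^2\ge m_2/4)\gtrsim1/{\rm kurt}(b).$$
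Let $Q_\phi$ be the spectral projection of $C(\phi)_R^2$ onto $[m_2/4,\infty)$. The same probability equals $\mathbb E\|Q_\phi R(W)v\|^2$. By (2), (10) and (11), it is at most
$$2\,\mathbb E\|Q_\phi v\|^2+4m\,\mathcal E(v)\lesssim(\gamma_4^{-1}+m)\,\mathcal E(v).$$
Hence $\mathcal E(v)\gtrsim\gamma_4/({\rm kurt}(b)\log n)$, uniformly in $R$ and $v$. ∎

## Appendix C: Examples

*Trapped ions and transmons.* The trapped-ion model of [1], with a uniform carrier drive, is (8) with only $J^x\ne0$. Two-level transmons with real exchange couplings and a uniform drive give (8) with $J^x=J^y$ and $J^z=0$. In both cases a linear field gradient gives $\delta\asymp1/N$.

*A Rydberg chain without disorder.* Let $M=N-1\ge2$, and place atoms at the positions $-1,1,2,\dots,M$. Label each atom by its position, and put $\hat n_i=(1-Z_i)/2$. Consider
$$B=\Omega\sum_iX_i-\Delta_0\sum_i\hat n_i+\sum_{i<j}\frac{\hat n_i\hat n_j}{|i-j|^6},\qquad A=\sum_i\hat n_i,$$
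with $\Omega>0$ and $\Delta_0$ fixed. We drop scalar terms, which affect only the global phase. The result has the form (8), with
$$J^z_{ij}=\tfrac14|i-j|^{-6},\qquad h_i=\tfrac12\Delta_0-\tfrac14s_i,\qquad s_i=\sum_{j\ne i}|i-j|^{-6}.$$
The coupling graph is connected at $J=2^{-8}$. A rescaling independent of $N$ gives the normalization of Theorem V.4.

It remains to separate the $s_i$. We have $s_{-1}<0.02$, and for $1\le i\le M$,
$$s_i=\sum_{l=1}^{i-1}l^{-6}+\sum_{l=1}^{M-i}l^{-6}+(i+1)^{-6}\ge1 .$$
Put $\theta(x)=x^{-6}-(x+1)^{-6}$. The mean value theorem gives
$$s_i-s_{M+1-i}=(i+1)^{-6}-(M+2-i)^{-6}\ge6N^{-7}\qquad(i<M+1-i),$$
$$s_{M-i}-s_i=\theta(i)-\theta(M-i)\ge42N^{-8}\qquad(i<M-i).$$
Thus $s_M<s_1<s_{M-1}<s_2<\cdots$, and $\delta\gtrsim N^{-8}$. By Corollary V.2, this chain forms $k$-designs in $k\,{\rm poly}(N)$ steps, with the laser phase as its only control.

*The same chain with generic detunings.* Keep the couplings, and let $(h,\Omega)\in\mathbb R^{N+1}$ vary. Put $m=2^{\varpi}$, where $\varpi$ is the number of primes not exceeding $N-2$. We claim that $r_B\ge m$ almost everywhere.

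For a configuration $z\in\{\pm1\}^N$, let $\ell_i(z)=\sum_{j\ne i}J^z_{ij}z_j$. Distinct sets of primes have distinct sums of inverse sixth powers, as their reduced denominators show. We can therefore choose $m$ configurations with $z_M=1$ and distinct values of $\ell_M(z)$.

Take a small ball of fields $h$ on which the spectrum at $\Omega=0$ is simple. For small $\Omega$ the eigenvalues are analytic, and second-order perturbation theory gives
$$E_z(h,\Omega)=E_z(h,0)+\Omega^2\sum_i\frac{z_i}{2(h_i+\ell_i(z))}+O(\Omega^3).$$
Suppose that a nontrivial rational relation held identically among the $m$ chosen eigenvalues. Differentiating its $\Omega^2$ coefficient in $h_M$ would give a relation among the functions $(h_M+\ell_M(z))^{-2}$. These have distinct poles, so no such relation exists. Each of the countably many rational relations therefore holds only on a null set, and $r_B\ge m$ at some parameter value.

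Wherever $r_B<m$, an integer matrix $\Lambda$ of rank $d-m+1$ annihilates some ordering $E$ of the eigenvalues. The product of $|\Lambda E|^2$ over all orderings is symmetric in the eigenvalues, and is thus a polynomial in $(h,\Omega)$. It is nonzero at the parameter value just found. There are countably many such $\Lambda$, which proves the claim.

Now fix generic parameters in the range of Theorem V.4, with $\Omega,\delta\ge1/{\rm poly}(N)$. That theorem is uniform in $T$, so $\gamma_\infty\ge1/{\rm poly}(N)$. Chebyshev's prime-counting bound gives $r_B\ge2^{cN/\log N}$. The bound in Theorem V.3 therefore tends to zero as $N\to\infty$. For each fixed $\epsilon\in(0,1)$, all sufficiently large $N$, and then all sufficiently large $T$,
$$L_{\rm mix}(\epsilon)=4^N/2 .$$
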